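\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\G}{\mathbb{G}_s}
\newcommand{\Dt}{\mathbb{D}_t}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for KPZ-type equations]{A short existence proof for
deterministic KPZ-type equations with nonlocal ``gradient terms''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdellaoui, Fern\'andez, Leonori and Younes proved that, in a bounded $C^2$ domain
$\Omega$ and for small $\lambda>0$, the problem
\[
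(-\Delta)^s u=\mu(x)|\Dt(u)|^q+\lambda f(x)\ \text{ in }\Omega,
\qquad u=0\ \text{ in }\RN\setminus\Omega,
\]
has a weak solution, where $\Dt$ is any of three nonlocal ``gradient terms''. We give a
short proof of their theorem, in its full range of parameters and for the three terms at
once. A pointwise bound on the increments of Green potentials, read off from the Poisson
kernel of a ball, replaces the global Calder\'on--Zygmund theory. A contraction in
$L^m(\Omega)$ replaces the compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\Omega\subset\RN$, $N\geq2$, is a bounded domain of class $C^2$
and $s,t\in(0,1)$. This note concerns the stationary Kardar--Parisi--Zhang type problem
\begin{equation}\tag{KPZ}\label{KPZ}
\left\{
\begin{aligned}
(-\Delta)^s u&=\mu(x)\,|\Dt(u)|^q+\lambda f(x),\quad&&\text{in }\Omega,\\
u&=0,&&\text{in }\RN\setminus\Omega,
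\end{aligned}
\right.
\end{equation}
with $\lambda>0$ and three possible choices of $\Dt$:
\begin{align}
&\circ\quad(-\Delta)^{\frac t2}u(x):=\int_{\RN}\frac{u(x)-u(x+z)}{|z|^{N+t}}\,dz
&&\text{(half $t$--Laplacian)},\tag{KPZ$_1$}\\
&\circ\quad\nabla^tu(x):=\int_{\RN}\frac{z\,(u(x+z)-u(x))}{|z|^{N+t+1}}\,dz
&&\text{(Riesz $t$--gradient)},\tag{KPZ$_2$}\\
&\circ\quad\mathcal D_tu(x):=\Big(\int_{\RN}\frac{|u(x+z)-u(x)|^2}{|z|^{N+2t}}\,dz\Big)^{\frac12}
&&\text{(Stein $t$--functional)}.\tag{KPZ$_3$}
\end{align}
The label (KPZ$_i$) also denotes problem \eqref{KPZ} with the corresponding operator. The
normalizing constants of $\Dt$ are absorbed into $\mu$. For the solutions we construct,
these integrals converge absolutely at almost every point, so no principal value is needed.

With the usual gradient in place of $\Dt$, the problem was studied in \cite{CV,AP}.
Nonlocal gradients with $t=s>1/2$ were considered in \cite{AF}. Abdellaoui, Fern\'andez,
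Leonori and Younes \cite{KPZ} then reached every $s\in(0,1)$ under the hypotheses
\begin{equation}\tag{A1}\label{A1}
\left\{
\begin{aligned}
\ &1<q<\infty,\\
&0<t<\min\{1,s(1+(qN)^{-1})\},\\
&\mu\in L^\infty(\Omega)\ \text{ and }\ f\in L^m(\Omega)\text{ with }m>N/s.
\end{aligned}
\right.
\end{equation}
We keep their notion of solution.

\begin{definition}\label{def}
Let $\mathbb X^s(\Omega)$ consist of those $\phi\in C^{0,s}(\RN)$ which vanish outside
$\Omega$ and for which the distribution $(-\Delta)^s\phi$ is a bounded function in
$\Omega$. A \emph{weak solution} to \eqref{KPZ} is a function $u$, vanishing outside
$\Omega$, such that $u,|\Dt(u)|^q\in L^1(\Omega)$ and
\[
\int_\Omega u\,(-\Delta)^s\phi\,dx=\int_\Omega\big(\mu|\Dt(u)|^q+\lambda f\big)\phi\,dx
\qquad\text{for all }\phi\in\mathbb X^s(\Omega).
\]
\end{definition}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.3]{KPZ}.

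\begin{theorem}\label{main}
Under \eqref{A1}, there is $\lambda^\star>0$ such that, whenever
$0<\lambda\leq\lambda^\star$, each of the problems {\rm(KPZ$_i$)}, $i=1,2,3$, has a weak
solution which belongs to $W^{s,p}(\RN)\cap C^{0,s}(\RN)$ for every $1<p<\infty$.
\end{theorem}

We deduce it from Theorem \ref{general}, which also covers the less integrable data treated
in \cite[Section 3]{KPZ}. The non-existence results of \cite{KPZ} are not revisited here.

The proof in \cite{KPZ} starts from the global Calder\'on--Zygmund theory of the companion
paper \cite{CZ}, which rests on pointwise estimates for fractional derivatives of the Green
function. It then shows that the solution map is compact from $L^1(\Omega)$ into a Bessel
potential space and applies Schauder's theorem. The Riesz gradient and the Stein functional
require the characterizations of these spaces in \cite{SS,St}, and the H\"older regularity
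is taken from \cite{RS}.

None of these results is used below. Instead of differentiating the Green function, we
estimate its increments. For the Green potential $u$ of a function $h$, this gives
\begin{equation}\label{idea}
|u(x)-u(x')|\leq C|x-x'|^\sigma\big(g(x)+g(x')\big),
\end{equation}
where $g$ is an explicit combination of Riesz potentials of $|h|$. The choice $\sigma=s$
yields the H\"older regularity. As the inequalities in \eqref{A1} are strict, we may also
choose $\sigma>\max\{s,t\}$, and then Minkowski's inequality bounds the three gradient
terms and the Sobolev norms together. Finally, we take $h=(-\Delta)^su$ as the unknown,
which turns \eqref{KPZ} into a fixed point problem for a contraction in $L^m(\Omega)$.

Several of these ideas have precedents. The comparison of Poisson kernels behind
\eqref{idea} is a finite difference form of the gradient estimate of Bogdan, Kulczycki and
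Nowak \cite{BKN}, and bounds on the Green function and its gradient are also the starting
point of \cite{CZ}. Inequalities of the form \eqref{idea} are associated with Haj\l asz
\cite{H}. The step using Minkowski's inequality is the usual proof of the embedding of a
Nikolskii space into spaces of lower order. Contraction arguments are standard for
equations with gradient terms; see \cite{KW} for the fractional evolution problem. The
closest recent work we know is the ``Sobolev lifting'' of Ma and Yang
\cite[Section 1.1]{MY}. By a Whitney decomposition, they reduce $W^{t,p}$ estimates for
Green potentials in Lipschitz domains to an estimate for the quotient by the $t$-th power
of the distance to the boundary. Their result reaches endpoint exponents, which ours does
not. What we contribute is a short route to Theorem \ref{main}, not a new regularity theorem.

\subsection*{Organization of the paper}
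Section \ref{tools} recalls two classical facts about the Green function and derives from
them the linear estimates. Section \ref{existence} contains the contraction argument and the
proof of Theorem \ref{main}.

\section{Function spaces and tools}\label{tools}

\noindent Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the norm of
$L^p(\RN)$, and $\delta(x):=\operatorname{dist}(x,\RN\setminus\Omega)$. Constants $C$
depend only on $\Omega$ and on the exponents involved. For $1\leq r<\infty$, set
\[
S_{t,r}u(x):=\Big(\int_{\RN}\frac{|u(x+z)-u(x)|^r}{|z|^{N+tr}}\,dz\Big)^{\frac1r}.
\]
The space $W^{t,p}(\RN)$ is normed by $\|u\|_p+\|S_{t,p}u\|_p$, and directly from the
definitions,
\begin{equation}\label{dom}
|(-\Delta)^{\frac t2}u|\leq S_{t,1}u,\qquad|\nabla^tu|\leq S_{t,1}u,
\qquad\mathcal D_tu=S_{t,2}u.
\end{equation}
For $0<\alpha<N$, let $J_\alpha h(x):=\int_\Omega|x-y|^{\alpha-N}|h(y)|\,dy$ in $\Omega$
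and $J_\alpha h:=0$ elsewhere. Since $\Omega$ is bounded, Young's convolution inequality
(together with H\"older's, if $\ell<m$) gives
\begin{equation}\label{young}
\|J_\alpha h\|_\ell\leq C\|h\|_m
\qquad\text{if }1\leq m,\ell\leq\infty\text{ and }\frac1m-\frac1\ell<\frac\alpha N.
\end{equation}
For $\ell=\infty$ the bound holds at every point. Since
$|\{x\in\Omega:\delta(x)<\varepsilon\}|\leq C\varepsilon$, we also have
\begin{equation}\label{dist}
\int_\Omega\delta^{-a}\,dx<\infty\qquad\text{for all }a<1.
\end{equation}

Let $G_s$ be the Green function of $(-\Delta)^s$ in $\Omega$, extended by zero outside
$\Omega\times\Omega$. It is non-negative and symmetric, and for $h\in L^1(\Omega)$ the
potential
\[
\G[h](x):=\int_\Omega G_s(x,y)h(y)\,dy
\]
solves $(-\Delta)^s\G[h]=h$ in the sense of distributions in $\Omega$. We need two further
classical properties. The first says that $G_s(\cdot,y)$ is $s$-harmonic away from its pole,
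with M.~Riesz's formula for the Poisson kernel of a ball \cite{R,Book}. The second is the
upper bound of Kulczycki \cite{K} and of Chen and Song \cite{CS}.

\begin{lemma}\label{green}
Let $y\in\Omega$.
\begin{itemize}
\item[a)] If $\overline{B_R(x)}\subset\Omega\setminus\{y\}$ and $|z|<R$, then
\[
G_s(x+z,y)=\int_{|w|>R}P_R(z,w)\,G_s(x+w,y)\,dw,\qquad
P_R(z,w):=c_{N,s}\Big(\frac{R^2-|z|^2}{|w|^2-R^2}\Big)^{s}\frac1{|w-z|^N}.
\]
\item[b)] For all $x\neq y$,
$\ G_s(x,y)\leq C\min\{\delta(x),|x-y|\}^s\,|x-y|^{s-N}$.
\end{itemize}
\end{lemma}

\begin{remark}
No regularity theory is needed for b). The Green function of a ball $B_R(x_0)$ \cite{R,BGR}
and, by inversion, that of its exterior are both given by
\begin{equation}\label{ball}
\kappa_{N,s}|x-y|^{2s-N}\int_0^{\omega}\frac{\tau^{s-1}\,d\tau}{(1+\tau)^{N/2}},\qquad
\omega:=\frac{(|x-x_0|^2-R^2)(|y-x_0|^2-R^2)}{R^2|x-y|^2},
\end{equation}
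and the integral is at most $C\min\{1,\omega^s\}$. Given $x\in\Omega$, take an exterior
ball of fixed radius $R$ touching $\partial\Omega$ at a point nearest to $x$. By
monotonicity with respect to the domain, $G_s(x,y)$ is bounded by \eqref{ball}. This gives
b) if $|x-y|\leq\delta(x)$. Otherwise $|x-x_0|-R\leq\delta(x)$ and $|y-x_0|-R\leq2|x-y|$,
so $\omega\leq C\delta(x)/|x-y|$, and b) follows again.
\end{remark}

The next lemma is the key step.

\begin{lemma}\label{key}
Let $s\leq\sigma<\min\{1,2s\}$, $h\in L^1(\Omega)$ and $u=\G[h]$. Define
\[
g:=\delta^{s-\sigma}J_sh+J_{2s-\sigma}h\ \text{ in }\Omega,
\qquad g:=0\ \text{ in }\RN\setminus\Omega.
\]
Then, at all points $x,x'\in\RN$ where $g$ is finite,
\[
|u(x)|\leq Cg(x)\qquad\text{and}\qquad
|u(x)-u(x')|\leq C|x-x'|^\sigma\big(g(x)+g(x')\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{green} b), $\G[|h|]\leq C\delta^sJ_sh\leq C\delta^\sigma g$, which proves the
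first inequality. For the second, fix $y\in\Omega\setminus\{x,x'\}$ and put
\[
v:=G_s(\cdot,y),\qquad\rho:=\min\{\delta,|\cdot-y|\},\qquad
k:=v/\rho^\sigma\ \text{ in }\Omega\setminus\{y\},\qquad k:=0\ \text{ outside }\Omega.
\]
We claim that
\begin{equation}\label{claim}
|v(x)-v(x')|\leq C|x-x'|^\sigma\big(k(x)+k(x')\big).
\end{equation}
Write $z:=x'-x$ and assume, by symmetry, that $\rho(x')\leq\rho(x)$.

\medbreak\noindent\textbf{Case 1:} $|z|\geq\rho(x)/4$. Since $v=\rho^\sigma k$, we have
$|v(x)-v(x')|\leq v(x)+v(x')\leq(4|z|)^\sigma\big(k(x)+k(x')\big)$.

\medbreak\noindent\textbf{Case 2:} $|z|<\rho(x)/4$. Lemma \ref{green} a) applies with
$R:=\rho(x)/2$. For $|w|>R$,
\[
\frac{P_R(z,w)}{P_R(0,w)}=\Big(1-\frac{|z|^2}{R^2}\Big)^{s}\Big(\frac{|w-z|}{|w|}\Big)^{-N}.
\]
Each expression in parentheses differs from $1$ by at most $|z|/R<1/2$. Hence the quotient
differs from $1$ by at most $C|z|/R$. As $v\geq0$ and $\sigma<1$, it follows that
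\[
|v(x')-v(x)|\leq C\frac{|z|}R\int_{|w|>R}P_R(0,w)\,v(x+w)\,dw
=C\frac{|z|}R\,v(x)\leq C|z|^\sigma k(x).
\]

This proves \eqref{claim}. If $x\in\Omega$, Lemma \ref{green} b) gives
\[
k(x)\leq C\rho(x)^{s-\sigma}|x-y|^{s-N}
\leq C\big(\delta(x)^{s-\sigma}|x-y|^{s-N}+|x-y|^{2s-\sigma-N}\big),
\]
and likewise for $x'$. It remains to multiply \eqref{claim} by $|h(y)|$ and integrate in $y$.
\end{proof}

All our conditions on the exponents will be expressed through
\[
\theta(t,m):=(t-s)^++\Big(\frac1m-\frac sN\Big)^+.
\]

\begin{proposition}\label{linear}
Let $1\leq m<\infty$, $h\in L^m(\Omega)$ and $u=\G[h]$.
\begin{itemize}
\item[a)] If $0<t<\min\{1,2s\}$, $1\leq r\leq p<\infty$ and $\theta(t,m)<1/p$, then
$\|u\|_p+\|S_{t,r}u\|_p\leq C\|h\|_m$.
\item[b)] If $m>N/s$, then $\|u\|_{C^{0,s}(\RN)}\leq C\|h\|_m$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Choose $\sigma$, and then $\ell$, such that
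\[
\max\{s,t\}<\sigma<\min\{1,2s\}\qquad\text{and}\qquad
\Big(\frac1m-\frac sN\Big)^+<\frac1\ell<\frac1p-(\sigma-s).
\]
By \eqref{young}, $\|J_sh\|_\ell\leq C\|h\|_m$. By \eqref{dist},
$\delta^{s-\sigma}\in L^b(\Omega)$ for $\frac1b:=\frac1p-\frac1\ell>\sigma-s$. So H\"older's
inequality bounds the first term of $g$ in $L^p$. The second term is bounded by
\eqref{young}, because $\frac1m-\frac1p<\frac sN-(\sigma-s)\leq\frac{2s-\sigma}N$. Thus
$\|g\|_p\leq C\|h\|_m$, and Lemma \ref{key} yields
\[
\|u\|_p\leq C\|h\|_m\qquad\text{and}\qquad
\|u(\cdot+z)-u\|_p\leq C\min\{1,|z|^\sigma\}\|h\|_m\quad\text{for all }z\in\RN.
\]
By Minkowski's integral inequality in $L^{p/r}(\RN)$,
\[
\|S_{t,r}u\|_p^r\leq\int_{\RN}\frac{\|u(\cdot+z)-u\|_p^r}{|z|^{N+tr}}\,dz
\leq C\|h\|_m^r\int_{\RN}\frac{\min\{1,|z|^{\sigma r}\}}{|z|^{N+tr}}\,dz,
\]
and the last integral is finite since $0<t<\sigma$.

b) Apply Lemma \ref{key} with $\sigma=s$. By \eqref{young}, $g=2J_sh\leq C\|h\|_m$ at every
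point.
\end{proof}

Finally, we recall why Green potentials solve the linear problem in the sense of Definition
\ref{def}.

\begin{lemma}\label{weak}
If $h\in L^1(\Omega)$, then
$\int_\Omega\G[h]\,(-\Delta)^s\phi\,dx=\int_\Omega h\phi\,dx$ for all
$\phi\in\mathbb X^s(\Omega)$.
\end{lemma}

\begin{proof}
Let $\psi:=(-\Delta)^s\phi|_\Omega\in L^\infty(\Omega)$ and $v:=\phi-\G[\psi]$. The function
$v$ is continuous by Proposition \ref{linear} b), vanishes outside $\Omega$, and is
$s$-harmonic in $\Omega$ in the sense of distributions. Its mollification
$v_\varepsilon\in C_c^\infty(\RN)$ satisfies $(-\Delta)^sv_\varepsilon=0$ in
$\{\delta>\varepsilon\}$, so it attains neither a positive global maximum nor a negative
global minimum there. Hence $\|v_\varepsilon\|_\infty\leq\sup_{\{\delta\leq2\varepsilon\}}|v|\to0$,
that is, $\phi=\G[\psi]$. Since $\G[|\psi|]$ is bounded, Fubini's theorem and the symmetry
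of $G_s$ give $\int_\Omega\G[h]\psi\,dx=\int_\Omega h\,\G[\psi]\,dx=\int_\Omega h\phi\,dx$.
\end{proof}

\section{Existence results}\label{existence}

\noindent The three gradient terms and all integrability exponents are covered by one
statement.

\begin{theorem}\label{general}
Let $i\in\{1,2,3\}$, $q>1$, $0<t<\min\{1,2s\}$, $\mu\in L^\infty(\Omega)$ and
$f\in L^m(\Omega)$ with $1\leq m<\infty$. Suppose that
\begin{equation}\tag{A2}\label{A2}
\theta(t,m)<\frac1{qm}\qquad\text{and, if $i=3$, also}\qquad\theta(t,m)<\frac12.
\end{equation}
Then there is $\lambda^\star>0$ such that {\rm(KPZ$_i$)} has a weak solution $u$ whenever
$0<\lambda\leq\lambda^\star$. In addition:
\begin{itemize}
\item[$\circ$] $u\in W^{s,p}(\RN)$ for every $1\leq p<\infty$ with $\frac1p>\frac1m-\frac sN$;
\item[$\circ$] $u\in C^{0,s}(\RN)$ if $m>N/s$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $r=1$ if $i=1,2$, and $r=2$ if $i=3$. By \eqref{A2}, Proposition \ref{linear} a) applies
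with $p=\max\{qm,r\}$. In view of \eqref{dom} and the boundedness of $\Omega$, there is $A>0$
such that
\begin{equation}\label{A}
\|\Dt(\G[h])\|_{L^{qm}(\Omega)}\leq A\|h\|_m\qquad\text{for all }h\in L^m(\Omega).
\end{equation}
We may therefore define
\[
T:L^m(\Omega)\to L^m(\Omega),\qquad T(h):=\mu\,|\Dt(\G[h])|^q+\lambda f.
\]
Let $h_1,h_2$ belong to $E:=\{h\in L^m(\Omega):\|h\|_m\leq M\}$, and set
$a_j:=|\Dt(\G[h_j])|$. In each of the three cases, $|\Dt(u)(x)|$ is the norm of an
expression linear in $u$. Hence $|a_1-a_2|\leq|\Dt(\G[h_1-h_2])|$ almost everywhere. From
$|a_1^q-a_2^q|\leq q(a_1+a_2)^{q-1}|a_1-a_2|$, H\"older's inequality and \eqref{A}, we obtain
\[
\|T(h_1)-T(h_2)\|_m
\leq q\|\mu\|_\infty\|a_1+a_2\|_{L^{qm}(\Omega)}^{q-1}\|a_1-a_2\|_{L^{qm}(\Omega)}
\leq q\|\mu\|_\infty A^q(2M)^{q-1}\|h_1-h_2\|_m.
\]
Since $q>1$, we can fix $M>0$, and then $\lambda^\star>0$, so that
\[
q\|\mu\|_\infty A^q(2M)^{q-1}\leq\frac12\qquad\text{and}\qquad
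\lambda^\star\|f\|_m\leq\frac M2.
\]
Let $0<\lambda\leq\lambda^\star$. Then $T$ is $\frac12$-Lipschitz on $E$ and
$\|T(0)\|_m\leq M/2$, so $T(E)\subset E$. Banach's theorem provides $h\in E$ with $T(h)=h$.

The function $u:=\G[h]$ vanishes outside $\Omega$ and satisfies
$h=\mu|\Dt(u)|^q+\lambda f$. By Proposition \ref{linear} a) and \eqref{A}, both $u$ and
$|\Dt(u)|^q$ are integrable in $\Omega$, so $u$ is a weak solution by Lemma \ref{weak}. Its
Sobolev regularity is Proposition \ref{linear} a) with $t$ replaced by $s$ and $r=p$. Its
H\"older regularity is Proposition \ref{linear} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{A1}, $(t-s)^+<s/(qN)$, and in particular $t<2s$. As $\Omega$ is bounded, we may
decrease $m$ to a finite exponent, still larger than $N/s$, for which $(t-s)^+<1/(qm)$. Then
\[
\theta(t,m)=(t-s)^+<\frac1{qm}<\frac sN<\frac12,
\]
so \eqref{A2} holds for $i=1,2,3$. Theorem \ref{general} now gives the result, with
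$\lambda^\star$ the smallest of the three thresholds.
\end{proof}

\begin{remark}
Theorem \ref{general} also contains the more general existence results
\cite[Theorems 3.1, 3.2 and 3.4]{KPZ}. For $m>N/s$ these amount to Theorem \ref{main}. For
$1\leq m\leq N/s$, the two inequalities in \eqref{A2} read
\[
q<\frac N{N-ms+mN(t-s)^+}\qquad\text{and}\qquad m>\frac{2N}{N+2s-2N(t-s)^+},
\]
with $N/0=+\infty$. These are the conditions $q<\overline q$ and $m>\overline m$ of
\cite{KPZ}, and we obtain the same Sobolev regularity.

The only assertion of those three theorems that we do not recover is $u\in C^{0,s}(\RN)$ at
the endpoint $m=N/s$, which is not part of Theorem \ref{main}. It fails in general. Take
$\Omega=B_1(0)$, $\mu=0$, $|\xi|=1$ and
\[
f(y):=\frac1{|y-\xi|^{s}\log(4/|y-\xi|)}\in L^{N/s}(\Omega).
\]
Testing with $\G[\psi]$, $\psi\in L^\infty(\Omega)$, shows that $\lambda\G[f]$ is the only
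weak solution. By \eqref{ball} and Fatou's lemma,
\[
\liminf_{\Omega\ni x\to\xi}\frac{\G[f](x)}{\delta(x)^s}
\geq c\int_\Omega\frac{\delta(y)^sf(y)}{|y-\xi|^N}\,dy=+\infty
\]
for some $c>0$, as one sees by integrating over a cone with vertex $\xi$. Hence
$\G[f]\notin C^{0,s}(\RN)$.
\end{remark}

\end{document}
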